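\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\wR}{\tilde{\mathbf R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sign}{sign}

\title{Real Milnor Fibres and Monotone Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P10, 14P20}

\begin{document}

\begin{abstract}
G. Fichou and M. Shiota proved that the real Milnor fibre of a polynomial is determined by a set of Puiseux series, up to semialgebraic homeomorphism and, under a weak continuity hypothesis and outside two dimensions, up to Nash diffeomorphism. We give a short proof, by sliding points along curves on which two distance functions increase together. The restriction on the dimension disappears. A separate argument shows that, in the dimensions they treat, weak continuity is not needed.
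\end{abstract}
\maketitle

Write $\wR$ for the real closed field of algebraic Puiseux series in $t$ with real coefficients, that is, of germs at $0^+$ of semialgebraic functions of one variable. A semialgebraic set $Z$ and a semialgebraic map $h$ over $\R$ have extensions $\tilde Z$ and $\tilde h$ to $\wR$, with $\tilde h(\gamma)=h\circ\gamma$. A polynomial $f$ on $\R^n$ with $f(0)=0$ gives rise to a set of arcs
$$\mathcal F_f=\{\gamma\in\wR^n:~\gamma(0)=0,~\tilde f(\gamma)=t\}$$
and to the positive Milnor fibres
$$F_f(r,a)=\{x\in\R^n:~|x|\le r,~f(x)=a\},\qquad 0<a\ll r\ll1.$$

\vskip 5mm

These fibres are real counterparts of those of J. Milnor \cite{Milnor}, see \cite{MCP}. G. Fichou and M. Shiota \cite{FS} introduced $\mathcal F_f$ by analogy with the analytic Milnor fibre of J. Nicaise and J. Sebag \cite{NS}. Their main result (\cite{FS}, Theorem 4.1) concerns a semialgebraic homeomorphism $h$ with $\tilde h(\mathcal F_f)=\mathcal F_g$, and has two halves. First, the Milnor fibres of $f$ and $g$ are semialgebraically homeomorphic. Their proof uses a partial triangulation of maps to the plane, regular neighbourhoods and the Alexander trick. Second, if $\tilde h_{|\mathcal F_f}$ is a weakly continuous homeomorphism, the fibres are Nash diffeomorphic for $n\ne5,6$, and their interiors are analytically diffeomorphic for $n\neq5$. Their proof uses a theory of weakly continuous maps, an isotopy version of the first half, Nash triviality, microbundles and the smoothing theory of R. Kirby and L. Siebenmann.

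\vskip 5mm

The purpose of this note is to derive both halves from one observation. As in \cite{FS}, the problem is to compare the two distances $|x|$ and $|h(x)|$ on the level $f=a$. If a point of norm $s$ depends semialgebraically on $(s,a)$, then its second distance increases with $s$ for $0<a\ll s\ll1$ (Lemma \ref{lem-mono}). Applied to the vertices of a triangulation, this gives the first half. Applied to a point where the two distances would have no common direction of increase, it gives the second half, in every dimension.

Besides textbook semialgebraic geometry, this proof quotes three theorems, all of which are also needed in \cite{FS}. One is the triangulation of a single semialgebraic function. The other two serve only to translate the conclusions, from semialgebraic to piecewise linear and from $C^1$ to Nash. We also give an alternative ending, one paragraph long, which does quote smoothing theory but obtains the second half with no hypothesis of weak continuity.

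\vskip 5mm

Several ideas are borrowed. The reduction to two distances comes from \cite{FS}, as does the idea of obtaining $C^1$ regularity by applying weak continuity to difference quotients. The comparison of smooth distances through a vector field goes back to J. Milnor \cite{Milnor} and A. Durfee \cite{Durfee}. N. Dutertre (\cite{Dutertre}, \S3.1) uses it to show that the topological type of a real Milnor fibre is the same for all definable $C^2$ distances. For continuous distances, the closest model is the semialgebraic uniqueness of links, due to M. Coste and K. Kurdyka \cite{CK}. Triangulating a function in a family by working over a field of germs belongs to the same circle of ideas, see \cite{Coste}. The alternative ending is a standard use of the product structure theorem.

The first part extracts from weak continuity the one consequence that we need. The second states the theorem and proves its semialgebraic half, and the third contains the two endings. No result of \cite{FS} is assumed.

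\vskip 5mm

Let $B_r$ and $S_r$ be the closed ball and the sphere of radius $r$ about $0\in\R^n$. ``For $0<a\ll r\ll1$'' means for all small $r>0$ and all $a>0$ below a bound depending on $r$. Limits and derivatives over $\wR$ refer to the order topology, unless they are called coefficientwise. Our general reference is \cite{BCR}. We use curve selection in the following form.
\begin{itemize}
\item[(A)] \emph{If $0$ is adherent to a semialgebraic set $Z\subset\{f>0\}$, then $\tilde Z$ meets $\mathcal F_f$.}
\end{itemize}
Indeed, $f$ is strictly increasing along a short semialgebraic arc going from $0$ into $Z$, so it can be taken as the parameter.

\section{Weak continuity and differentiability}

Let $\wR_{p,q}\subset\wR$ be the set of series $\sum_{i\ge p}a_it^{i/q}$, and let $[t^\nu]\gamma$ be the coefficient of $t^\nu$ in $\gamma$.

\begin{defi}[\cite{FS}]
A map from $\mathcal X\subset\wR^n$ to $\wR^m$ is \emph{weakly continuous} if its restriction to each $\mathcal X\cap\wR_{p,q}^n$ is continuous for coefficientwise convergence, at the source and at the target. A \emph{weakly continuous homeomorphism} is a bijection which is weakly continuous together with its inverse.
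\end{defi}

The next statement is the consequence of Proposition 1.14 of \cite{FS} that matters here. We prove it directly.

\begin{prop}\label{prop-C1}
Let $h$ be a continuous semialgebraic map defined near $0\in\R^n$, such that $\tilde h_{|\mathcal F_f}$ is weakly continuous. Then $0$ has an open neighbourhood $V$ such that, for every $a>0$, the set $V\cap f^{-1}(a)$ is a manifold on which $h$ is of class $C^1$.
\end{prop}

A \emph{polynomial path} is a map $[0,1]_{\wR}\to\wR^m$ given by polynomials with coefficients in $\wR$. If $x$ is adherent to an open semialgebraic set $W\subset\wR^m$, there is a polynomial path \emph{from $x$ into $W$}, meaning that $p(0)=x$ and $p(s)\in W$ for $s>0$. To see this, take a Nash arc with that property (\cite{BCR}, Proposition 8.1.13). Its distance to the complement of $W$ exceeds some power $s^j$ for small $s>0$. Its Taylor polynomial of order $j$ is then suitable, after rescaling $s$.

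\begin{lemma}\label{lem-C1}
Let $\phi$ be a continuous semialgebraic function on an open set $U\subset\wR^m$. Suppose that, for every polynomial path $p$ in $U$,
\begin{itemize}
\item[$(*)$] $\phi(p(c))\to\phi(p(0))$ coefficientwise as $c\to0^+$ in $\R$.
\end{itemize}
Then $\phi$ is of class $C^1$.
\end{lemma}

\begin{proof}
The function $\phi$ is $C^1$ on a dense open semialgebraic set $\Omega\subset U$. Let $\partial$ denote the derivative along a coordinate vector $e$. Fix $x\in U$ and a polynomial path $p$ from $x$ into $\Omega$, and put
$$\chi(s)=\partial\phi(p(s)),\qquad Q_\epsilon(s)=\frac{\phi(p(s)+\epsilon e)-\phi(p(s))}{\epsilon}.$$
We claim that $\partial\phi(x)$ exists and is the limit of $\chi(s)$ as $s\to0^+$.

Let $k,l$ be positive integers and let $\epsilon=\pm t^N$, with $N$ large in terms of $k$ and $l$. As $\partial\phi$ is uniformly continuous near the closed and bounded set $p([t^{k+1},t^k])$, the mean value theorem gives $|Q_\epsilon-\chi|<t^l$ on $[t^{k+1},t^k]$. This interval contains $ct^k$ for every real $c\in(0,1]$. Moreover $Q_\epsilon(ct^k)\to Q_\epsilon(0)$ coefficientwise, by $(*)$ for the paths $p(t^ks)$ and $p(t^ks)+\epsilon e$. Hence
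\begin{equation}\label{eq-coef}
\lim_{c\to0^+}\,[t^\nu]\chi(ct^k)=[t^\nu]Q_\epsilon(0)\qquad\text{for all }\nu<l.
\end{equation}

Suppose that $\chi$ is unbounded at $0$. Then $\chi(s)\sim\alpha s^{-\mu}$, where $\mu>0$ is rational and $\alpha\in\wR$ has some leading term $bt^\lambda\neq0$. For $k$ large, the leading term of $\chi(ct^k)$ is $bc^{-\mu}t^{\lambda-k\mu}$ for all real $c\in(0,1]$, which contradicts \eqref{eq-coef}. So $\chi$ has a limit $\chi_0\in\wR$.

Given $l$, choose $k$ such that $|\chi-\chi_0|<t^l$ on $(0,t^k]$. By \eqref{eq-coef}, the series $Q_{\pm t^N}(0)-\chi_0$ has order at least $l$ for $N$ large. Thus $Q_{\pm t^N}(0)\to\chi_0$. The semialgebraic function $\epsilon\mapsto Q_\epsilon(0)$ is monotone near $0$ on each side, so the claim follows.

For $\eta>0$ in $\wR$, the claim forbids any polynomial path from $x$ into the open set $\{y\in\Omega:|\partial\phi(y)-\partial\phi(x)|>\eta\}$, so $x$ is not adherent to this set. Therefore, at every $x\in U$, the value $\partial\phi(x)$ is the limit of $\partial\phi_{|\Omega}$. Since $\Omega$ is dense, $\partial\phi$ is continuous on $U$.
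\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-C1}]
The polynomial $f$ has finitely many critical values, so its positive levels are nonsingular near $0$, and $\mathcal F_f$ is open in the nonsingular hypersurface $\tilde f=t$. Let $\gamma\in\mathcal F_f$, with $\delta=\frac{\partial\tilde f}{\partial x_n}(\gamma)\ne0$, say. For $(u,y)\in\wR^{n-1}\times\wR$, Taylor's formula gives
$$\tilde f\big(\gamma+(\delta^2t^2u,\delta ty)\big)-t=\delta^2t\,\big(y-tP(u,y)\big),$$
where $P$ is a polynomial with coefficients in some $\wR_{0,q}$. For $u\in U=(-1,1)_{\wR}^{n-1}$, the function $y\mapsto y-tP(u,y)$ has positive derivative and changes sign on $[-1,1]_{\wR}$. Let $y(u)$ be its zero. Then
$$\psi(u)=\gamma+(\delta^2t^2u,\delta t\,y(u)),\qquad u\in U,$$
is a Nash chart of $\mathcal F_f$ at $\gamma$.

Let $p$ be a polynomial path in $U$. Its coefficients have non-negative order, by interpolation at real points. Choose $q$ so that they lie in $\wR_{0,q}$, as do those of $P$ and the coordinates of $\gamma$. The formulas $y_0=0$ and $y_{j+1}(c)=tP(p(c),y_j(c))$ define polynomials in $c$ over $\wR_{0,q}$, and by induction $y(p(c))-y_j(c)$ has order at least $j$. So for real $c\in[0,1]$ the point $\psi(p(c))$ stays in $\wR_{0,q}^n$, and each of its coefficients is a polynomial in $c$. By weak continuity, the components of $\tilde h\circ\psi$ satisfy $(*)$. Hence $\tilde h_{|\mathcal F_f}$ is $C^1$ by Lemma \ref{lem-C1}.

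Finally, let $Z$ be the set of points $x$ of a small ball such that $f(x)>0$ and the restriction of $h$ to the level of $f$ through $x$ is not $C^1$ near $x$. This condition is of first order, so $Z$ is semialgebraic and the same condition defines $\tilde Z$. We have shown that $\tilde Z\cap\mathcal F_f=\emptyset$. By (A), $0$ is not adherent to $Z$.
\end{proof}

\section{The characterisation of Milnor fibres}

\begin{thm}\label{main}
Consider two polynomials $f,g$ on $\R^n$ with $f(0)=g(0)=0$, and a semialgebraic homeomorphism $h$ between neighbourhoods of $0$ in $\R^n$ such that $\tilde h(\mathcal F_f)=\mathcal F_g$. The following hold for $0<a\ll r\ll1$.
\begin{enumerate}
\item The fibres $F_f(r,a)$ and $F_g(r,a)$ are semialgebraically homeomorphic. Their semialgebraic triangulations, in particular those of class $C^\infty$, are piecewise linearly homeomorphic.
\item If $\tilde h:\mathcal F_f\to\mathcal F_g$ is a weakly continuous homeomorphism then, for every $n$, the fibres are Nash diffeomorphic and their interiors are analytically diffeomorphic.
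\item Without this hypothesis, the fibres are Nash diffeomorphic if $n\ne5,6$, and their interiors are analytically diffeomorphic if $n\ne5$.
\end{enumerate}
\end{thm}

Theorem 4.1 of \cite{FS} follows from (1) together with either (2) or (3), which are proved independently of each other. By (3), it also holds if weak continuity is asked of $\tilde h$ alone and not of its inverse.

If $\mathcal F_f$ is empty then so is $\mathcal F_g$, and both fibres are empty by (A). We assume from now on that $\mathcal F_f\neq\emptyset$, which forces $h(0)=0$.

\subsection{Proof of the semialgebraic characterisation}

We start as in \cite{FS}. By (A), the origin is adherent neither to $\{f>0,~g\circ h\ne f\}$ nor to $\{g>0,~f\circ h^{-1}\ne g\}$. So on a small closed ball $B$ about $0$, the functions $f$ and $g\circ h$ agree wherever one of them is positive. In particular
\begin{equation}\label{eq-sign}
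\sign(g\circ h-a)=\sign(f-a)\quad\text{on $B$, for all $a>0$.}
\end{equation}
Put $d(x)=|h(x)|$ and $N_r=\{x\in B:d(x)\le r\}$. The function $d$ is continuous and semialgebraic, it vanishes only at $0$, and $h(N_r)=B_r$ for $r$ small. The following statement takes the place of Proposition 4.3 of \cite{FS}.

\begin{prop}\label{prop-key}
For $0<a\ll r\ll1$, there is a semialgebraic homeomorphism $\theta:B_r\to N_r$ which preserves the sign of $f-a$.
\end{prop}

Let us first see that it suffices.

\begin{proof}[Proof of Theorem \ref{main}.(1)]
By \eqref{eq-sign}, the semialgebraic homeomorphism $H=h\circ\theta$ of $B_r$ satisfies
\begin{equation}\label{eq-H}
\sign(g\circ H-a)=\sign(f-a).
\end{equation}
It therefore maps $F_f(r,a)$ onto $F_g(r,a)$. The last assertion follows because semialgebraically homeomorphic compact polyhedra are piecewise linearly homeomorphic \cite{SY}.
\end{proof}

\subsection{Comparison of distances}

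Call \emph{region} a set
$$D=\{(s,a)\in\R^2:~0<s\le r_0,~0<a<b(s)\},$$
where $B_{r_0}\subset\Int B$ and $b$ is a positive continuous semialgebraic function on $(0,r_0]$. By cell decomposition, any semialgebraic subset of $\R^2$ either contains a region or is disjoint from one, and a semialgebraic map on a region is $C^1$ near a smaller one. Note that, for $0<\rho<r_0$, the segment $[\rho,r_0]\times\{a\}$ lies in $D$ when $a>0$ is small.

\begin{lemma}\label{lem-mono}
Let $\omega$ be a semialgebraic map from a region to $B$, with $|\omega(s,a)|=s$. On some smaller region, $\omega$ and $d\circ\omega$ are $C^1$ and $\partial(d\circ\omega)/\partial s>0$.
\end{lemma}

\begin{proof}
Otherwise $\partial(d\circ\omega)/\partial s\le0$ on a region $D$. For $0<\rho<r_0$, choose $a$ with $[\rho,r_0]\times\{a\}\subset D$. Then
$$0<\min_{S_{r_0}}d\le d(\omega(r_0,a))\le d(\omega(\rho,a))\le\max_{S_\rho}d.$$
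This is absurd, since the last term tends to $0$ with $\rho$.
\end{proof}

Given a region $D$, we shall choose any small $r<r_0$, then $\rho<r$, then any small $a$, all positive, so that
\begin{equation}\label{eq-choice}
d>r\ \text{ on }B\setminus\Int B_{r_0},\qquad d<r\ \text{ on }B_\rho,\qquad[\rho,r_0]\times\{a\}\subset D.
\end{equation}

We recall the triangulation theorem for functions (\cite{Coste}, Theorem 4.5; \cite{SI}, Theorem 3.2). \emph{Over any real closed field, let $\varphi$ be a continuous semialgebraic function on a closed and bounded set $X$, and let $X_0\subset X$ be closed and semialgebraic. There are a finite simplicial complex $K$, a subcomplex $K_0$ and a semialgebraic homeomorphism $\Phi:(|K|,|K_0|)\to(X,X_0)$ such that $\varphi\circ\Phi$ is affine on each simplex.} After a simplicial isomorphism, the vertices of $K$ may be taken to be standard basis vectors.

\begin{proof}[Proof of Proposition \ref{prop-key}]
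Identify two semialgebraic functions of $(s,a)$ when they agree on a region. The resulting germs form a real closed field $R$, and a first order statement about finitely many germs holds in $R$ if and only if it holds for their values throughout some region (\cite{BCR}, Chapter 7; \cite{Coste}, Chapter 5). Regard $s$ and $a$ as elements of $R$, and triangulate $d$ on the sphere $|x|=s$ of $R^n$, compatibly with the subset $f=a$. We obtain a region $D$ and a semialgebraic family of homeomorphisms
$$\Phi_{s,a}:(|K|,|K_0|)\longrightarrow\big(S_s,\,S_s\cap f^{-1}(a)\big),\qquad(s,a)\in D,$$
such that
$$d(\Phi_{s,a}(z))=\sum_v z_v\,d(\Phi_{s,a}(v)),$$
where $v$ runs over the vertices of $K$ and the $z_v$ are the barycentric coordinates of $z$.

We shrink $D$ twice. A bounded semialgebraic family of continuous maps is jointly continuous over each piece of some finite semialgebraic partition of the parameter set (\cite{vdD}, Chapter 6, \S2). So we may assume that $\Phi$ is continuous on $|K|\times D$. By Lemma \ref{lem-mono}, we may also assume that the finitely many functions $d(\Phi_{s,a}(v))$ have positive derivative in $s$. The same is then true of $d(\Phi_{s,a}(z))$, for all $z\in|K|$ at once.

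Take $r,\rho,a$ as in \eqref{eq-choice}. The continuous bijection $(z,s)\mapsto\Phi_{s,a}(z)$ identifies the compact set $|K|\times[\rho,r_0]$ with the shell $\rho\le|x|\le r_0$. Consider a segment $\{z\}\times[\rho,r_0]$. On it, $f-a$ vanishes everywhere or nowhere, and so has constant sign. The function $d$ increases strictly along it, and takes the value $r$ at exactly one point $s=\sigma(z)\in(\rho,r_0)$. The function $\sigma$ is semialgebraic, and continuous because its graph is compact. Now
$$B_r=B_\rho\cup\{(z,s):s\le r\},\qquad N_r=B_\rho\cup\{(z,s):s\le\sigma(z)\}.$$
Let $\theta$ be the identity on $B_\rho$, and the increasing affine bijection from $\{z\}\times[\rho,r]$ onto $\{z\}\times[\rho,\sigma(z)]$ for each $z$.
\end{proof}

\section{The Nash characterisation}

It is enough to produce $C^1$ diffeomorphisms, because \emph{two compact Nash submanifolds of Euclidean spaces, possibly with boundary, which are $C^1$ diffeomorphic are Nash diffeomorphic} (\cite{Shiota}, Theorem VI.2.2). A Nash diffeomorphism restricts to an analytic diffeomorphism of the interiors.

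\subsection{Vector fields}

Assume the hypothesis of Theorem \ref{main}.(2), and apply Proposition \ref{prop-C1} to $(f,h)$ and to $(g,h^{-1})$. After shrinking $B$, the map $h$ is, for every $a>0$, a $C^1$ diffeomorphism from the manifold $M_a=f^{-1}(a)\cap\Int B$ onto a nonsingular open subset of $g^{-1}(a)$. In particular $d$ is $C^1$ on $M_a$. Call a tangent vector to $M_a$ \emph{outgoing} if both $|x|$ and $d$ have positive derivative along it.

\begin{lemma}\label{lem-out}
There is a region $D$ such that, for $(s,a)\in D$, every point of $M_a\cap S_s$ carries an outgoing vector.
\end{lemma}

\begin{proof}
Otherwise, for all $(s,a)$ in some region, there is a point $\omega(s,a)\in M_a\cap S_s$ with no outgoing vector, and we can choose it semialgebraically. But $\partial\omega/\partial s$ is outgoing on a smaller region, by Lemma \ref{lem-mono}.
\end{proof}

The case $g=f$, $h=\id$ is the familiar fact that, for any $f$, the level $f^{-1}(a)$ is transverse to $S_r$ for $0<a\ll r\ll1$. Milnor fibres are thus compact Nash manifolds, possibly with boundary.

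\begin{proof}[Proof of Theorem \ref{main}.(2)]
Take $D$ from Lemma \ref{lem-out} and $r,\rho,a$ as in \eqref{eq-choice}. Being outgoing is an open and fibrewise convex condition. A partition of unity therefore gives a $C^\infty$ outgoing vector field near the compact set $A=M_a\cap\{\rho\le|x|\le r_0\}$. Normalise it so that the derivative of $|x|$ is $1$. Its flow identifies $A$ with $(M_a\cap S_\rho)\times[\rho,r_0]$, the second coordinate $s$ being $|x|$. As before,
$$A\cap B_r=\{(z,s):s\le r\},\qquad A\cap N_r=\{(z,s):s\le\sigma(z)\},$$
where $\sigma$ takes values in $(\rho,r_0)$. It is $C^1$ by the implicit function theorem.

Choose $\rho'>\rho$ less than $r$ and than all values of $\sigma$. Choose a $C^\infty$ function $\beta$ on $[\rho,r]$ which vanishes near $\rho$, with $\beta(r)=1$ and $0\le\beta'\le1/(r-\rho')$. Then $1+(\sigma(z)-r)\beta'(s)>0$, so
$$(z,s)\longmapsto\big(z,\ s+(\sigma(z)-r)\beta(s)\big),$$
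extended by the identity on $M_a\cap B_\rho$, is a $C^1$ diffeomorphism from $F_f(r,a)$ onto $M_a\cap N_r$. Composing with $h$ gives a $C^1$ diffeomorphism onto $F_g(r,a)$.
\end{proof}

\subsection{Concordance}

We now drop weak continuity, and use instead the fact that the homeomorphism $H$ in \eqref{eq-H} is defined on the whole ball. Two smooth structures on a topological manifold $W$ are \emph{concordant} if they are the two ends of a smooth structure on $W\times[0,1]$. This relation passes to open subsets of $W$. We quote three classical facts.
\begin{itemize}
\item[(i)] All smooth structures on a closed ball of dimension at least $6$ are concordant (\cite{KS}, Essay IV, the classification theorem for a contractible manifold).
\item[(ii)] Let $\dim W\ge6$, or $\dim W=5$ and $\partial W=\emptyset$. Two smooth structures on $W$ whose products with an open interval are concordant are diffeomorphic (\cite{KS}, Essay I, Theorems 5.1 and 4.1).
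\item[(iii)] Homeomorphic smooth manifolds of dimension at most $3$, possibly with boundary, are diffeomorphic \cite{Moise,Munkres}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}.(3)]
Write $F=F_f(r,a)$ and $G=F_g(r,a)$. For $n\le4$, apply (iii) to part (1). Let $n\ge6$. Cut $B_r$ along $F$ and insert a cylinder, forming
$$W_f=(B_r\cap\{f\le a\})\ \cup_{F\times\{-1\}}\ (F\times[-1,1])\ \cup_{F\times\{1\}}\ (B_r\cap\{f\ge a\}).$$
As $F$ is a regular level transverse to $S_r$, it has a smooth bicollar in $B_r$. This makes $W_f$ a smooth closed ball, in which $F\times(-1,1)$ is open and has its product structure. Define $W_g$ likewise. By \eqref{eq-H}, the map $H$ induces a homeomorphism $W_f\to W_g$, equal to $H_{|F}\times\id$ on the cylinder. The structure pulled back from $W_g$ is concordant to that of $W_f$ by (i). For $n\ge7$, restrict the concordance to $F\times(-1,1)$: by (ii), $F$ and $G$ are diffeomorphic. For $n=6$, restrict it to $\Int F\times(-1,1)$: by (ii), the interiors are diffeomorphic. They are then analytically diffeomorphic, by analytic approximation (\cite{Hirsch}, Chapter 2, \S5).
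\end{proof}

\begin{rmk}
Part (3) contradicts Proposition 4.6 of \cite{FS}, which proposes an example with $n=13$ to show that weak continuity is necessary. The proof given there identifies the boundaries of the two Milnor fibres with the standard $9$-sphere and the Kervaire $9$-sphere. These boundaries have dimension $11$, however. They are the products of those spheres with $S^2$, so that argument does not distinguish the fibres.
\end{rmk}

\end{document}
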